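\documentclass[twocolumn,aps,prl,amsmath,amssymb]{revtex4}
\begin{document}

\title{Optimal bounds on cosmic recall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the solvable models of loop quantum cosmology, late-time
fluctuations put no upper bound on volume fluctuations before the
bounce, even if the uncertainty product is nearly minimal. Sixth
moments do, no lower order suffices, and the optimal range is found.
In general, order $2n$ before the bounce requires order $6n$ after it.
The pre-bounce probability distribution is nevertheless controlled
with second moments alone, up to an error of optimal order. For
logarithmic dispersions, the known triangle inequalities are sharpened
to a necessary and sufficient condition.
\end{abstract}

\maketitle

Corichi and Singh \cite{BounceRecall} asked what semiclassicality long
after a quantum bounce implies for the universe long before it. Their
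model is flat and isotropic, with a free massless scalar $\phi$ as its
clock. Let $r_{\pm}$ be the limits of $\Delta V/\langle\hat V\rangle$
for $\phi\to\pm\infty$, and $s$ the late-time relative fluctuation of
the curvature $b$ conjugate to the volume $V$. Their estimate is
\begin{equation}\label{D}
 D:=|r_+^2-r_-^2|<8s\,.
\end{equation}
Bojowald \cite{Comment} pointed out that for $r_+\sim s\sim10^{-57}$
this leaves room for $r_-\sim10^{-28}$, whereas for dynamical coherent
states he had estimated a factor of at most about $20$ in
$r_-^2/r_+^2$ \cite{Harmonic}. The response \cite{Reply} was that
$10^{-28}$ is still small. The exchange did not decide which values of
$r_-$ actually occur.

The strongest general result since then is due to Kami\'nski and
Paw\l owski \cite{KP}. They treat the bounce as a scattering process
and obtain, for the asymptotic dispersions $\sigma_{\pm}$ of $\ln V$,
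\begin{equation}\label{KPineq}
 |\sigma_+-\sigma_-|\leq 2\Delta\ln p_{\phi}\,.
\end{equation}
The passage from (\ref{KPineq}) to $r_{\pm}$ is heuristic, and
numerical work shows that it can fail for widely spread states
\cite{Diener}. For $r_{\pm}$ themselves there are explicit formulas
for special families of states \cite{Montoya,Livine}, and relations
for general states in a truncated moment expansion \cite{Casimir}.
Higher moments were left as an open question in \cite{BounceRecall}.
The three theorems below give optimal answers for moments of every even
order, for the full distribution, and for $\sigma_{\pm}$.

The solvable models are built on the discrete series of
${\rm sl}(2,\mathbb R)$ \cite{BouncePert,Livine}. We set $\hbar=1$ and
absorb constants in $\phi$ and $V$. The volume has eigenstates
$|n\rangle$ with eigenvalues $n+j$, $n\geq0$, and the Hamiltonian
$H=p_{\phi}$ connects neighbors, with
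$|\langle n+1|H|n\rangle|^2=\frac14(n+1)(n+2j)$. The harmonic model of
\cite{BouncePert,Harmonic} is $j=1/2$, with the volume shifted by
$1/2$. For $j=1$, $H^2$ restricted to even volumes is the evolution
operator of \cite{ACS,BounceRecall}; compare Eq.~(2.11) of \cite{KP}.
We consider these two values of $j$. In the standard realization on
$L^2(\mathbb R_+,{\rm d}y)$, with $p=-i\partial_y$,
\begin{gather}
 V_+=y\,,\quad V_-=pyp+\frac{\gamma}{y}\,,\quad
 H=\tfrac12(yp+py)\,,\label{Rep}\\
 \hat V(\phi)=\tfrac12\left(e^{\phi}V_++e^{-\phi}V_-\right)\,,\nonumber
\end{gather}
where $\gamma=(j-\frac12)^2\leq\frac14$. Thus
$r_{\pm}=\Delta V_{\pm}/\langle V_{\pm}\rangle$. The reflection
$\Pi|n\rangle=(-1)^n|n\rangle$ reverses $H$ and exchanges $V_+$ with
$V_-$.

The meaning of $y$ and $p$ can be read off from the states
$\psi_a=y^{j-1/2}e^{-ay}$, $a>0$, which span a dense set. The
$|n\rangle$ are Laguerre functions, whose generating function gives
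\begin{equation}\label{Coeff}
 \langle n|\psi_a\rangle=\frac{2^j}{(1+a)^{2j}}
 \sqrt{\frac{\Gamma(n+2j)}{n!}}\left(\frac{1-a}{1+a}\right)^n.
\end{equation}
Evolution is the dilation $\psi(y)\mapsto e^{-\phi/2}\psi(e^{-\phi}y)$.
By Stirling's formula, the step function
$(e^{\phi}/2)^{1/2}\langle n|e^{-iH\phi}\psi_a\rangle$ with
$n=\lfloor ye^{\phi}/2\rfloor$ converges to $\psi_a(y)$ as
$\phi\to\infty$. The map to step functions is an isometry, so
convergence holds in norm and extends to every state. Hence $\psi(y)$
is the rescaled late-time wave function, and $y$ and $p$ are the
rescaled late-time volume and curvature. Late-time moments will always
mean those of $y$ and $p$, with $\psi$ extended by zero to $y<0$.
Likewise, $\Pi\psi$ is the rescaled early-time wave function.

Eq.~(\ref{Coeff}) also shows that $\Pi\psi_a=a^{-2j}\psi_{1/a}$. Let
$\Psi(k)=(2\pi)^{-1/2}\int y^{-1/2-ik}\psi(y){\rm d}y$, on which $H$
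acts as $k$. Since
$\Psi_a\propto\Gamma(j-ik)a^{-j+ik}$, we have
$(\Pi\Psi)(k)=S_j(-k)\Psi(-k)$ with
$S_j(k)=\Gamma(j+ik)/\Gamma(j-ik)$. Therefore
\begin{gather}
 V_-=S_j(H)^{\dagger}\,y^{-1}\,S_j(H)\,,\label{S}\\
 \ln V_+=i\partial_k\,,\quad \ln V_-=-i\partial_k+2\Lambda(k)\,,
 \label{Logs}
\end{gather}
where $\Lambda(k)={\rm Re}\,(\Gamma'/\Gamma)(j+ik)$.

The positive-frequency states of \cite{ACS}, which evolve with $|H|$,
are $(1-\Pi)\psi/\sqrt2$ with $\Psi$ supported on $k>0$. By the norm
convergence just shown, they have the same asymptotic volume
distributions as $\psi$. Their moments of $V$ are generically infinite
\cite{Kaminski}; see also \cite{Elizaga}. Moments of $V$ therefore
refer here to the linear Hamiltonian $H$, which produces the time
dependence used in \cite{BounceRecall,Harmonic}. Our results on
distributions and logarithms cover both choices.

To describe a late-time state, let $y_0=\langle y\rangle$,
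$p_0=\langle p\rangle>0$, $h=y_0p_0$, and
\[
 u=\frac{y}{y_0}-1\,,\quad w=\frac{p}{p_0}-1\,,\quad [u,w]=\frac ih\,.
\]
Then $r_+=\|u\psi\|$ and $s=\|w\psi\|$. As in \cite{BounceRecall}, we
use the uncertainty product $\alpha_1=2hr_+s\geq1$ and the ratio
$\alpha_2=s/r_+$. Moments of order $m\geq2$ are measured by
\[
 \epsilon_m=\max\left(\langle|u|^m\rangle^{1/m},
 \langle|w|^m\rangle^{1/m}\right)\,,
\]
which increases with $m$ and obeys $1/h\leq2\epsilon_m^2$. The relative
deviation of the pre-bounce volume is
\begin{gather}
 A:=\frac{V_-}{y_0p_0^2}-1=B+N\,,\quad B=u+2w\,,\label{A}\\
 N=w^2+uw+wu+wuw+\gamma Z/h\,,\nonumber
\end{gather}
with $Z=1/(p_0y)$. Keeping only $B$ is the leading order of a moment
expansion such as that of \cite{Casimir}. It predicts the fluctuation
$R:=\|B\psi\|$. The Schr\"odinger uncertainty relation gives
$|{\rm Re}\langle u\psi,w\psi\rangle|\leq r_+s(1-\alpha_1^{-2})^{1/2}$,
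so that $\kappa_-\leq R/r_+\leq\kappa_+$ with
\begin{equation}\label{Window}
 \kappa_{\pm}^2=1+4\alpha_2^2\pm4\alpha_2\sqrt{1-\alpha_1^{-2}}\,.
\end{equation}
The issue is under what conditions $N$ may be dropped.

\medskip\noindent{\bf Theorem 1.}
{\em (i) If $\epsilon_6\leq1/10$, then
\begin{equation}\label{Six}
 |r_--R|\leq8\epsilon_6^2\,.
\end{equation}
Every point of $[\kappa_-,\kappa_+]$ is a limit of $r_-/r_+$ along
states with $h\to\infty$, $\epsilon_6=O(r_+)$, and $\alpha_1,\alpha_2$
tending to the given values.

(ii) If $\epsilon_{6n}\leq1$, then
$|\langle A^l\rangle-\langle B^l\rangle|\leq C_n\epsilon_{6n}^{l+1}$
for $1\leq l\leq2n$, where $C_n$ depends only on $n$.

(iii) The order $6n$ cannot be lowered. Given a state
$\psi\in C_c^{\infty}(\mathbb R_+)$ and $\lambda>0$, there are states
$\psi_L\to\psi$ for which all late-time moments of order less than
$6n$, and all $\langle V_-^l\rangle$ with $l<2n$, converge to those of
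$\psi$, while
$\langle V_-^{2n}\rangle\to\langle V_-^{2n}\rangle_{\psi}+\lambda^2$.}
\medskip

{\em Proof.} In (i) and (ii) we may compute with
$\psi\in C_c^{\infty}(0,\infty)$. A state with finite $\epsilon_{6n}$
is approximated by such functions in the norm
$\|\psi\|+\|y^{3n}\psi\|+\|p^{3n}\psi\|$ (shift to the right, mollify,
cut off), and the estimates pass to the limit because powers of $V_-$
are closed. We use Hardy's inequality of order $l$,
$\|y^{-l}f\|\leq2^l\|f^{(l)}\|/(2l-1)!!$ for
$f\in C_c^{\infty}(0,\infty)$ \cite{Hardy}. Applied to $e^{-ip_0y}f$,
it gives
\begin{equation}\label{Hardy}
 \|Z^lf\|\leq2^l\|w^lf\|\,.
\end{equation}

For (i), write $\epsilon=\epsilon_6$. The commutator implies
\begin{align*}
 \|(uw+wu)\psi\|^2&=4\,{\rm Re}\langle u^2\psi,w^2\psi\rangle+3h^{-2}\,,\\
 \|wuw\psi\|^2&={\rm Re}\langle w^3\psi,uwu\psi\rangle
 +\tfrac52h^{-2}\|w\psi\|^2\,,
\end{align*}
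and the second identity also holds with $u$ and $w$ exchanged. The
first gives $\|(uw+wu)\psi\|\leq4\epsilon^2$. The larger of
$\|wuw\psi\|$ and $\|uwu\psi\|$, called $X$, obeys
$X^2\leq\epsilon^3X+10\epsilon^6$, and thus $X\leq4\epsilon^3$. By
(\ref{Hardy}), $\gamma\|Z\psi\|/h\leq\epsilon^3$. Altogether,
\[
 \|N\psi\|\leq5\epsilon^2+5\epsilon^3\leq5.5\,\epsilon^2\,.
\]
Since $\langle B\rangle=0$, this bounds both $|\langle A\rangle|$ and
$|\Delta A-R|$. With $r_-=\Delta A/(1+\langle A\rangle)$ and
$R\leq3\epsilon\leq0.3$, we find
$|r_--R|\leq5.5\cdot1.3\,\epsilon^2/0.945<8\epsilon^2$.

To fill the interval, take
\[
 \psi(y)=h^{-1/4}e^{iy}\,G\big((y-h)/\sqrt h\big)
\]
with an even $G\in C_c^{\infty}(\mathbb R)$ and large $h$. Then
$\epsilon_6=O(h^{-1/2})$, while $\alpha_1$, $\alpha_2$ and $R/r_+$ are
fixed by the covariance matrix of $G$. By continuity, real $G$ realize
every uncertainty product above $1/2$. Rescaling $G$ and multiplying it
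by a quadratic phase then gives every covariance matrix of determinant
greater than $1/4$. Cut-off Gaussians approach the boundary cases.

For (ii), write $\epsilon=\epsilon_{6n}$. Any monomial $M$ of degree
$d$ in $u$ and $w$ satisfies
\[
 \|M\psi\|\leq C_d\big(h^{-d/2}+\|u^d\psi\|+\|w^d\psi\|\big)\,.
\]
This is the standard equivalence of norms on the Sobolev spaces of the
harmonic oscillator \cite{Shubin}, applied to $\sqrt h\,u$ and
$\sqrt h\,w$. So $\|M\psi\|=O(\epsilon^d)$ for $d\leq3n$. The same is
true if $M$ contains factors of $Z$: the relation
$[w,Z^l]=ilZ^{l+1}$ moves them to the left without changing the degree,
and (\ref{Hardy}) then replaces them by $w$. Every term of $N$ has
degree at most three, and it has order at least two in $\epsilon$ if
$1/h$ is counted as $\epsilon^2$. For $l\leq n$ we thus have
$\|B^l\psi\|=O(\epsilon^l)$ and
$\|(A^l-B^l)\psi\|=O(\epsilon^{l+1})$. Scalar products of these vectors
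give the moments up to order $2n$.

For (iii), fix a normalized $\beta\in C_c^{\infty}(0,1)$, set
$\beta_L(y)=e^{iLy}\beta(y-L)$, and let $\psi_L$ be the normalization
of
\begin{equation}\label{Tail}
 \psi+\lambda L^{-3n}\beta_L\,,\qquad L\to\infty\,.
\end{equation}
On $\beta_L$, both $y$ and $p$ are of size $L$, so the admixture does
not affect the limits of moments of order $m<6n$. On the other hand,
$\|(L^{-3l}V_-^l-1)\beta_L\|\to0$ by (\ref{Rep}). For large $L$ the two
terms in (\ref{Tail}) have disjoint supports, and $V_-$ is a
differential operator, so there are no cross terms. The admixture
contributes $\lambda^2L^{3l-6n}(1+o(1))$ to $\langle V_-^l\rangle$.
$\square$
\medskip

The example of \cite{BounceRecall,Comment} has
$\alpha_1\approx\alpha_2\approx1$, $r_+\sim10^{-57}$ and
$h\sim10^{114}$. If its sixth moments are under control, for which
$\epsilon_6\leq10^{-30}$ is enough at the level of one percent, then
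\[
 r_-/r_+\approx\sqrt5
\]
in place of the possible $10^{28}$. For $\alpha_2=1$ and any
$\alpha_1$, the interval (\ref{Window}) lies between $1$ and $3$. More
generally, (\ref{Six}) replaces (\ref{D}) with a bound that is
quadratic on both sides,
\[
 D\leq4s(r_++s)+55\,\epsilon_6^3\,.
\]

Without such control, nothing of this survives. Apply (iii) with $n=1$
to a nearly Gaussian $\psi$. The values of $r_+$, $s$, $\alpha_1$,
$\langle H\rangle$ and $\Delta H$ change arbitrarily little, and $r_-$
becomes arbitrarily large. {\em As a statement about standard
deviations, (\ref{D}) is therefore not merely weak but false}, and so
is the version of (\ref{KPineq}) for relative fluctuations. The
derivation in \cite{BounceRecall} treats the wave function as supported
in an interval whose width is then identified with $s$, which discards
the tails used in (\ref{Tail}).

These tails carry little probability, which suggests that the original
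assumption of small $r_+$ and $s$ still restricts the pre-bounce {\em
distribution}. Let $P_A$ and $P_B$ be the distributions of $A$ and $B$
in $\psi$, with $B$ acting on $L^2(\mathbb R)$, and let
$d=\sup_E|P_A(E)-P_B(E)|$ be their distance in total variation.

\medskip\noindent{\bf Theorem 2.}
{\em There is an absolute constant $C$ such that, for every state with
finite $\epsilon_2$ and all $0<t\leq1$,
\begin{equation}\label{Prob}
 {\rm Prob}(|A|\geq t)\leq C\epsilon_2^2/t^2\,,\qquad
 d\leq Ch^{1/3}\epsilon_2\,.
\end{equation}
The same holds if $P_A$ is evaluated in the normalized
positive-frequency part of $\psi$. For bounded $\alpha_1$ and
$\alpha_2^{\pm1}$ the second bound is $O(h^{-1/6})$, and this order is
optimal.}
\medskip

{\em Proof.} Write $\epsilon=\epsilon_2$. We may assume
$\epsilon\leq1$ and $h\geq8$, since otherwise the bounds are trivial
for large $C$. A change of a unit vector by $\eta$ in norm changes any
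probability, and its square root, by at most $\eta$.

Let first $j=1/2$. Checking on the $\psi_a$ shows that $\Pi$ maps the
Fourier transform $f(p)$ of $\psi$ to $f(-1/p)/(ip)$. Write $f$, as a
normalized function of $w$, in the form $e^{-ihw}g(w)$. Then $u$ acts
on $g$ as $(i/h)\partial_w$, so that $\|g'\|=hr_+$ and $\|wg\|=s$. In
the variable $z=w/(1+w)$, the operator $A$ acts as
$(i/h)\partial_z-1$ on
\[
 F(z)=e^{-ihz/(1-z)}(U_1g)(z)\,.
\]
Here $(U_{\tau}g)(z)=(1-\tau z)^{-1}g(z/(1-\tau z))$ is the unitary
group generated by $z\partial_zz$. This description also extends $A$
to a self-adjoint operator on $L^2(\mathbb R)$. The same operator
$(i/h)\partial_z-1$ has the distribution $P_B$ in
\[
 F_0(z)=e^{-ih(z+z^2)}g(z)\,.
\]
Consequently,
\[
 d\leq\|U_1g-g\|+\big\|\big(e^{-ihz^3/(1-z)}-1\big)g\big\|\,.
\]
The multiplier in the last term is at most $\min(2,2h|z|^3)$ for
$|z|\leq1/2$ and at most $2$ elsewhere. It is thus bounded by
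$2h^{1/3}|z|$, and the term by $2h^{1/3}\epsilon$. For the first term
we use the cutoff $\chi_{\delta}(z)=\max(0,1-|z|/\delta)$:
\begin{align*}
 \|U_1g-g\|&\leq\|z(z\chi_{\delta}g)'\|+2\|(1-\chi_{\delta})g\|\\
 &\leq\tfrac{4}{27}\delta^2h\epsilon+\epsilon+2\epsilon/\delta\,.
\end{align*}
With $\delta=2h^{-1/3}$ we obtain $d\leq5h^{1/3}\epsilon$.

Now let $\chi=\chi_{1/2}(w)$, so that
$\|(1-\chi)\psi\|\leq2\epsilon$. From
\begin{align*}
 A&=(1+w)^2u+2w+w^2+i(1+w)/h\,,\\
 H/h-1&=(1+w)u+w+i/(2h)\,,
\end{align*}
together with $u\chi=\chi u+i\chi'/h$ and $1/h\leq2\epsilon^2$, we get
\begin{equation}\label{Cut}
 \|A\chi\psi\|+\|(H/h-1)\chi\psi\|=O(\epsilon)\,.
\end{equation}
(In this step $H$ is the dilation generator on $L^2(\mathbb R)$.)
Chebyshev's inequality for $\chi\psi$ gives
${\rm Prob}(|A|\geq t)^{1/2}\leq O(\epsilon/t)+2\epsilon$, which is the
first bound. In the same way, the part of $\psi$ with $H\leq0$ has norm
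$O(\epsilon)$. This proves the statement about positive frequencies.

By (\ref{S}), the distribution of $V_-$ in $\psi$ for $j=1$ is the one
for $j=1/2$ in $W(H)\psi$, where $W=S_1/S_{1/2}$. Stirling's formula
gives $W(k)=i+O(1/k)$ for $k\to+\infty$. Since $|W|=1$, it follows that
$|W(k)-i|\leq C'(1+|k-h|)/h$ for all real $k$. Then (\ref{Cut}) implies
$\|(W(H)-i)\psi\|=O(\epsilon)$, and all bounds carry over.

For optimality, let $\delta=h^{-1/3}$ and $\eta=h^{-1/6}$, with
$h\to\infty$ such that $h\delta^2\in2\pi\mathbb N$. Take
$g_0(z)=h^{1/4}G(\sqrt h\,z)$, where $G$ is normalized and even, with
Fourier transform in $C_c^{\infty}$. Define
\[
 g=g_0+\eta(g_++g_-)\,,\quad
 g_{\pm}(z)=e^{\pm2ih\delta z}g_0(z\mp\delta)\,.
\]
For large $h$ this state is supported on $y>0$ and has norm
$1+O(\eta^2)$. It has $\langle u\rangle=\langle w\rangle=0$ by parity,
and both $r_+$ and $s$ are of order $h^{-1/2}$.

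For $g_0$, the difference $F-F_0$ is $O(h^{-1/2})=o(\eta)$. On
$g_{\pm}$, $U_1$ shifts the envelope by about $\delta^2\ll h^{-1/2}$
and adds the phase $\pm2h\delta z^2\approx\pm2$, while the cubic term
adds $-hz^3\approx\mp1$. So $F=e^{\pm i}F_0+o(1)$ for $g_{\pm}$. With
$K=e^{-ihz^2}g_0$, the Fourier transforms of $e^{ihz}F_0$ and
$e^{ihz}F$ for the full state are therefore
\[
 \hat K(\xi)\,[1+2\eta\cos\delta\xi]\,,\quad
 \hat K(\xi)\,[1+2\eta\cos(\delta\xi-1)]\,,
\]
up to $o(\eta)$ in norm. This gives
\[
 d=2\eta\int|\hat K|^2\,|\cos(\delta\xi-1)-\cos\delta\xi|\,
 {\rm d}\xi+o(\eta)\,.
\]
The density $|\hat K|^2$ has a fixed shape and a width
$\sqrt h\gg1/\delta$, so the integral tends to the mean value
$(4/\pi)\sin\frac12>0$. The case $j=1$ differs only by
$O(\epsilon)=o(\eta)$. $\square$
\medskip

In the numerical example, $d$ is at most of order $10^{-19}$. If
$\alpha_1$ is close to one, $P_B$ is also known. The oscillator
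$u^2/r_+^2+w^2/s^2$ has mean occupation number $(\alpha_1-1)/2$, so
$P_B$ lies within $\sqrt{(\alpha_1-1)/2}$ of a Gaussian of variance
$(r_+^2+4s^2)/\alpha_1$. The pre-bounce distribution is then close to
a Gaussian whose relative width is $\sqrt5$ times the late-time one,
although its own variance may be arbitrarily large.

For the dispersions $\sigma_{\pm}=\Delta\ln V_{\pm}$, the problem can
be solved exactly and with no assumption of semiclassicality. Let
$\rho=|\Psi|^2$ be the conserved distribution of $p_{\phi}$, and
$q=\|(\sqrt{\rho})'\|$, so that $4q^2$ is its Fisher information. By
(\ref{Logs}), both $\sigma_+$ and $\sigma_-$ can be finite only if $q$
and $\langle\Lambda^2\rangle$ are.

\medskip\noindent{\bf Theorem 3.}
{\em Let $\rho$ be a probability density with finite $q$ and
$\langle\Lambda^2\rangle$. A pair of finite dispersions
$(\sigma_+,\sigma_-)$ occurs for a state with this $\rho$ if and only
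if $\sigma_{\pm}\geq q$ and the numbers
$\tau_{\pm}=(\sigma_{\pm}^2-q^2)^{1/2}$ satisfy
\begin{equation}\label{Tri}
 |\tau_+-\tau_-|\leq2\Delta\Lambda\leq\tau_++\tau_-\,.
\end{equation}
The largest value of $\sigma_-/\sigma_+$, and of its inverse, is
\begin{equation}\label{Ratio}
 \mu+\sqrt{1+\mu^2}\,,\qquad\mu=\Delta\Lambda/q\,.
\end{equation}}

{\em Proof.} We split each variance into a Fisher part and a classical
part, as in \cite{Hall}. If $\sigma_+$ is finite, then
$\Psi\in H^1(\mathbb R)$. Where $\rho>0$, write
$i\Psi'/\Psi=v+i(\sqrt{\rho})'/\sqrt{\rho}$ with a real function $v$;
where $\rho=0$, $\Psi'$ vanishes almost everywhere. Eq.~(\ref{Logs})
gives
\[
 \sigma_+^2=q^2+{\rm Var}_{\rho}(v)\,,\quad
 \sigma_-^2=q^2+{\rm Var}_{\rho}(2\Lambda-v)\,.
\]
We have $\Delta\Lambda>0$ because $\Lambda$ increases strictly with
$|k|$. In $L^2(\rho)$, decompose
\begin{equation}\label{v}
 v-\langle v\rangle=x\,\frac{\Lambda-\langle\Lambda\rangle}{\Delta\Lambda}
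 +x'e\,,
\end{equation}
where $e$ is a unit vector orthogonal to $1$ and $\Lambda$. Then
\[
 \tau_+^2=x^2+x'^2\,,\quad\tau_-^2=(x-2\Delta\Lambda)^2+x'^2\,.
\]
These are the squared sides of a triangle with base $2\Delta\Lambda$
and apex $(x,x')$, which proves (\ref{Tri}).

Conversely, every solution of (\ref{Tri}) comes from some apex. Choose
a bounded $e$, define $v$ by (\ref{v}) with $\langle v\rangle=0$, and
set $\Psi=\sqrt{\rho}\exp(-i\int_0^kv)$. This state is in
$H^1(\mathbb R)$ and has the required dispersions.

Finally, with $Q^2=q^2+x'^2$, $\sigma_+$ is the length of $(x,Q)$, and
$\sigma_-$ is the length of its image under a shear with parameter
$-2\Delta\Lambda/Q$. The maximum of the ratio over $x$ is the norm of
this shear, which is largest for $Q=q$ and then equals (\ref{Ratio}).
The inverse ratio follows from $x\mapsto2\Delta\Lambda-x$. $\square$
\medskip

To compare with (\ref{KPineq}), take $j=1$ and $\rho$ supported on
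$k>0$. The series for $\Gamma'/\Gamma$ gives
\[
 k\Lambda'(k)=k^2\sum_{n\geq1}\frac{2n}{(n^2+k^2)^2}<1\,,
\]
where the last step is Mathieu's inequality \cite{Mathieu}. So
$\Lambda$ is a contraction as a function of $\ln k$, and
$\Delta\Lambda\leq\Delta\ln p_{\phi}$. Since
$|\sigma_+-\sigma_-|\leq|\tau_+-\tau_-|$, Theorem~3 contains
(\ref{KPineq}), without the numerical study of phase shifts used in
\cite{KP}. It also bounds the {\em relative} change asked for in
\cite{Comment}, using matter fluctuations alone. The uncertainty
relation for $\sqrt{\rho}$ reads $q\Delta p_{\phi}\geq1/2$, and hence
\[
 \mu\leq2\,\Delta p_{\phi}\,\Delta\ln p_{\phi}\,.
\]

The numerical example corresponds to a narrow distribution with
$(\Delta p_{\phi})^2\approx\langle p_{\phi}\rangle$, for which
$\Delta p_{\phi}\,\Delta\ln p_{\phi}\approx1$. Every positive-frequency
state for which this product is at most one has
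\[
 \sigma_-^2/\sigma_+^2\leq(2+\sqrt5)^2\approx17.9\,.
\]
Nearly Gaussian $\rho$ at large $\langle p_{\phi}\rangle$ approach this
value, whereas (\ref{KPineq}) and the uncertainty relation only give
$25$. It is the number estimated in \cite{Harmonic} for coherent
states, under a similar assumption on the size of fluctuations.
Coherence is thus unnecessary for the logarithm of the volume, while
for the volume itself near-saturation of the uncertainty relation gives
no protection. In these free models, the recall of \cite{BounceRecall}
holds for the probability distribution, and the forgetfulness of
\cite{BeforeBB} holds for moments: to bound an even pre-bounce moment,
one needs late-time moments of three times its order.

\end{document}
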